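\documentclass[reqno,11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title{On the regularity of axially-symmetric solutions to the Navier-Stokes equations under a $|\log r|^{-1/4}$ bound on the swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study axisymmetric Navier-Stokes flows in a finite cylinder, with the boundary conditions of Ladyzhenskaya. We show that a solution remains regular if its swirl $u=rv_\varphi$ satisfies $|u|\le c_*|\log r|^{-1/4}$ at a single, sufficiently small, radius $r$, where $c_*$ is an absolute constant. This contains the conditional regularity theorem of O\.za\'nski and Zaj\c{a}czkowski. The criterion also holds in $\R^3$, where the best exponent known was $5/4$. The proof replaces $\omega_r/r$ and $\omega_\varphi/r$ by families of nonlinear truncations, defined by an obstacle problem on each line parallel to the axis. The truncations satisfy energy inequalities and, unlike $\omega_r/r$ and $\omega_\varphi/r$, a Hardy inequality with no logarithmic loss.
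\end{abstract}

\noindent
{\bf keywords:} Navier-Stokes equations, axially-symmetric solutions, swirl, regularity criterion, taut string

\section{Introduction}\label{s1}

This paper deals with axisymmetric solutions of the Navier-Stokes equations
\begin{equation}\label{nse}
\p_t v-\Delta v+(v\cdot\nabla)v+\nabla p=f,\qquad \mathrm{div}\,v=0\qquad\text{in }\Omega^T\coloneqq\Omega\times(0,T),
\end{equation}
where $T\in(0,\infty]$ and, in cylindrical coordinates $(r,\varphi,z)$,
\[
\Omega=\{r<R,\ |z|<a\}.
\]
The viscosity has been set to $1$ by rescaling. Let $S_1$ and $S_2$ be the parts of $\p\Omega$ on which $r=R$ and $|z|=a$, respectively. We write $\omega=\mathrm{curl}\,v$, we indicate derivatives by a comma, and, as in \cite{L,OZ}, we impose
\begin{equation}\label{bcs}
v_r=v_\varphi=\omega_\varphi=0\ \text{ on }S_1,\qquad v_z=\omega_\varphi=v_{\varphi,z}=0\ \text{ on }S_2.
\end{equation}
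By a \emph{regular solution} we mean an axisymmetric solution of \eqref{nse}--\eqref{bcs} that is smooth on $\overline\Omega\times[0,T)$.

We work with the \emph{swirl} $u\coloneqq rv_\varphi$ and with
\[
\Phi\coloneqq\frac{\omega_r}r=-\frac{u_{,z}}{r^2},\qquad \Gamma\coloneqq\frac{\omega_\varphi}r,\qquad W\coloneqq\frac{v_r}r .
\]
For a regular solution $u/r^2$, $\Phi$, $\Gamma$, $W$ are smooth across the axis, see \cite{LW}. With $\bar F_\varphi\coloneqq(\mathrm{curl}\,f)_\varphi/r$, they solve
\begin{align}
\LL u\coloneqq u_{,t}+v\cdot\nabla u-\Delta u+\frac2ru_{,r}&=rf_\varphi,\label{u_eq}\\
\Phi_{,t}+v\cdot\nabla\Phi-\Big(\Delta+\frac2r\p_r\Big)\Phi&=\frac{u_{,r}W_{,z}-u_{,z}W_{,r}}r-\frac{f_{\varphi,z}}r,\label{Phi_eq}\\
\Gamma_{,t}+v\cdot\nabla\Gamma-\Big(\Delta+\frac2r\p_r\Big)\Gamma&=\frac{(u^2)_{,z}}{r^4}+\bar F_\varphi,\label{Gamma_eq}\\
\Big(\Delta+\frac2r\p_r\Big)W&=\Gamma_{,z},\label{W_eq}
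\end{align}
see \cite{CFZ,OZ}, and \eqref{bcs} gives
\begin{equation}\label{bcs1}
u=W=\Phi=\Gamma=0\ \text{ on }S_1,\qquad u_{,z}=W_{,z}=\Phi=\Gamma=0\ \text{ on }S_2.
\end{equation}
Let $|\cdot|_{p,q,\Omega^t}$ denote the norm of $L_q(0,t;L_p(\Omega))$, and $|\cdot|_{p,\Omega^t}\coloneqq|\cdot|_{p,p,\Omega^t}$. Regularity is governed by
\[
X(t)\coloneqq\|\Phi\|_{V(\Omega^t)}+\|\Gamma\|_{V(\Omega^t)},\qquad\text{where }\ \|w\|_{V(\Omega^t)}\coloneqq|w|_{2,\infty,\Omega^t}+|\nabla w|_{2,\Omega^t}.
\]
Indeed, if $f\in W^{2,1}_2(\Omega^t)$ and $v(0)\in H^3(\Omega)$, then a bound on $X(t)$ gives a bound on $v$ in $W_2^{4,2}(\Omega^t)$, see \cite[Section~7]{OZ}. Throughout the paper we assume that
\[
D\coloneqq1+\|v(0)\|_{H^2(\Omega)}+|f|_{2,\Omega^T}+|f_\varphi/r|_{\infty,\Omega^T}+|f_\varphi/r|_{\infty,1,\Omega^T}+|\bar F_\varphi|_{6/5,2,\Omega^T}<\infty .
\]

Flows without swirl are globally regular \cite{L,UY}, while the general case is open. In the cylinder, O\.za\'nski and Zaj\c{a}czkowski \cite[Theorem~1.2]{OZ} showed that $X$ stays bounded if
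\begin{equation}\label{ratio}
|v_\varphi|_{d,\infty,\Omega^t}\ge c_0|v_\varphi|_{\infty,\Omega^t}\qquad\text{for }t\in(0,T),
\end{equation}
with some $d\in(6,\infty)$ and $c_0>0$; see also \cite{GZ} for a criterion in $L_\infty(0,T;L_d)$, $d>3$. In $\R^3$ there is a sequence of criteria that approach the scale-invariant bound on $u$ provided by the maximum principle. Chen, Fang and Zhang \cite{CFZ} proved regularity when $|u|\le Cr^\alpha$ for some $\alpha>0$. The condition
\begin{equation}\label{logk}
|u|\le c\,|\log r|^{-k}\qquad\text{near the axis}
\end{equation}
was then shown to suffice by Lei and Zhang \cite{LZ} for $k=2$, by Wei \cite{W} for $k=3/2$, and recently by Palasek \cite{P} and Zhou \cite{Z} for $k=5/4$ and small $c$. These proofs estimate the right-hand side of \eqref{Gamma_eq} by a Hardy inequality that loses the square of a logarithm, because $\Phi$ and $\Gamma$ need not vanish on the axis. As is pointed out in \cite{P}, this loss keeps the method from going below $k=1$.

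We remove this loss entirely, and obtain $k=1/4$. Set
\[
\Xi\coloneqq r^2\int_{-a}^z\Gamma\dd z',\qquad Q(t)\coloneqq|W|_{4,\Omega^t}^4,\qquad w_*(r,t)\coloneqq\sup_z|w(r,z,t)|\ \text{ for any function }w.
\]
Like $u$, the function $\Xi$ is invariant under the Navier-Stokes scaling. Our first result bounds $Q$ whenever the number of dyadic scales on which $u$ or $\Xi$ is appreciable is small compared to $|u|^{-4}$. We write $\lec$ for an inequality with an absolute constant, and $\lec_\Omega$ if the constant may depend on $R$ and $a$. No constant in the statements below depends on time.

\begin{theorem}[Estimate for $v_r/r$]\label{T1}
There is an absolute constant $c_1\in(0,1)$ with the following property. Let $v$ be a regular solution, $t\in(0,T)$, $0<\rho\le\min\{1,R\}$, and let $\ep>0$, $N\ge1$ satisfy $\ep^4N\le c_1$. Suppose that, at all times in $[0,t]$,
\begin{equation}\label{hyp}
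|u|\le\ep\ \text{ for }r\le\rho,\qquad\text{and}\qquad\int_0^R\min\Big\{1,\frac{u_*^2}{\ep^2}+\frac{\Xi_*^2}{\ep^4}\Big\}\frac{\dd r}r\le N.
\end{equation}
Then $Q(t)\lec_\Omega D^8\rho^{-8}$.
\end{theorem}

The second condition in \eqref{hyp} can be recovered from the conclusion, with $N\sim|\log\rho|$. This leads to our main result.

\begin{theorem}[Conditional regularity]\label{T2}
There exist an absolute constant $c_*>0$ and $\rho_0=\rho_0(\Omega)\in(0,1)$ such that the following holds. Let $v$ be a regular solution, and suppose that
\begin{equation}\label{crit}
\sup_{|z|<a,\ 0<t<T}|u(\rho,z,t)|\le c_*|\log\rho|^{-1/4}
\end{equation}
for one radius $\rho\in(0,\rho_0D^{-2}]$. Then
\[
X(t)+|v_\varphi|_{\infty,\Omega^t}\le\rho^{-16}\qquad\text{for all }t\in(0,T).
\]
\end{theorem}

In particular \eqref{logk} implies regularity for $k=1/4$ and $c\le c_*$, and for every $k>1/4$ with any $c$. Since the force is allowed, the result can be transferred to the whole space.

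\begin{corollary}[The whole space]\label{C1}
Let $T<\infty$, and let $v\in C([0,T);H^2(\R^3))$ be an axisymmetric strong solution of the Navier-Stokes equations in $\R^3$ with $f=0$. If
\[
\liminf_{\rho\to0}\ |\log\rho|^{1/4}\sup_{z\in\R,\ 0<t<T}|u(\rho,z,t)|<c_*,
\]
then $v$ extends past $T$ as a strong solution.
\end{corollary}

Let us describe the idea behind Theorem~\ref{T1}. Both $\Phi$ and $\Gamma$ have the form $\Theta_{,z}/r^2$, with $\Theta=-u$ and $\Theta=\Xi$, respectively. On each line $\{r=\mathrm{const}\}$ we replace $\Theta$ by the function $g$ of least Dirichlet energy within a given distance of $\Theta$, and we estimate $g_{,z}/r^2$ in place of $\Theta_{,z}/r^2$. The discarded part $\Theta-g$ is controlled in $L_\infty$, which is the norm in which $\LL$ has a maximum principle. For this reason the truncation $g_{,z}/r^2$ still satisfies an energy inequality (Lemma~\ref{l_energy}). Moreover it vanishes near the axis, and a weighted sum over dyadic values of the distance satisfies a Hardy inequality with an absolute constant (Lemma~\ref{l_hardy}).

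The function $g$ is the \emph{taut string} of statistics and total variation denoising \cite{DK,ROF}, and summing over the distances amounts to forming a real interpolation norm \cite{BL}. We are not aware of an earlier use of this construction for \eqref{nse}. The pair $(\Phi,\Gamma)$ goes back to \cite{CFZ}, and the trace estimate for $W_{,z}$ in Lemma~\ref{l_ell}, as well as its use in Lemma~\ref{l_B}, are due to \cite{P,Z}.

\subsection{Proof of Theorem~\ref{T2}}

Apart from Theorem~\ref{T1}, we need to know that $Q$ controls the solution polynomially.

\begin{theorem}\label{T3}
Every regular solution satisfies, for $t\in(0,T)$,
\[
\|\Gamma\|_{V(\Omega^t)}^2+|v_\varphi|_{\infty,\Omega^t}^2\lec_\Omega D^6(1+Q(t)),\qquad\|\Phi\|_{V(\Omega^t)}^2\lec_\Omega D^{10}(1+Q(t))^2.
\]
\end{theorem}
\begin{proof}
See Section~\ref{s6}.
\end{proof}

We set
\[
c_*\coloneqq(c_1/192)^{1/4},\qquad\ep\coloneqq2c_*|\log\rho|^{-1/4},\qquad N\coloneqq12|\log\rho|,
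\]
so that $\ep^4N=c_1$. Note that $D\le\rho^{-1/2}$ and $\rho\le\rho_0$. Below $C_\Omega$ denotes constants depending only on $\Omega$, and $\rho_0$ is taken small in terms of them.

By \eqref{crit} and the maximum principle \eqref{maxp},
\[
|u|\le\ep/2+C_\Omega\rho D\le\ep\qquad\text{for }r\le\rho.
\]
Suppose that $Q(t)\le\rho^{-13}$ for some $t\in(0,T)$. Theorem~\ref{T3} gives $|\Gamma|_{2,\infty,\Omega^t}^2+|v_\varphi|^2_{\infty,\Omega^t}\le C_\Omega\rho^{-16}$. Since $u_*\le r|v_\varphi|_{\infty,\Omega^t}$ and $\Xi_*^2\le2ar^4\int_{-a}^a\Gamma^2\dd z$, we get
\[
\int_0^{\rho^{10}}(u_*^2+\Xi_*^2)\frac{\dd r}r\le C_\Omega\rho^{20-16}\le\ep^4
\]
on $[0,t]$. The integral in \eqref{hyp} is therefore at most $1+\log(R\rho^{-10})\le N$, and Theorem~\ref{T1} yields
\[
Q(t)\le C_\Omega\rho^{-12}\le\rho^{-13}/2 .
\]
As $Q$ is continuous and $Q(0)=0$, it follows that $Q\le\rho^{-13}$ on $(0,T)$. Applying Theorem~\ref{T3} once more, we obtain $X(t)^2+|v_\varphi|_{\infty,\Omega^t}^2\le C_\Omega\rho^{-31}$, which proves Theorem~\ref{T2}.

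\begin{remark}[Relation to \eqref{ratio}]
Suppose that \eqref{ratio} holds for some $d\in[1,\infty)$, and let $M\coloneqq|v_\varphi|_{\infty,\Omega^t}$. By \eqref{maxp} we have $|v_\varphi|^d\lec_\Omega M^{d-1}D/r$. As $1/r$ is integrable over $\Omega$, \eqref{ratio} gives $c_0^dM\lec_\Omega D$. Thus \eqref{ratio} forces $|u|\le Cr$, and \eqref{crit} holds for all small $\rho$. Hence Theorem~\ref{T2} contains \cite[Theorem~1.2]{OZ}, and extends it to all $d\ge1$.
\end{remark}

\begin{remark}[A condition on the data]
By \eqref{maxp} with $\rho=R$, the assumption \eqref{crit} is satisfied if
\[
\|u(0)\|_{L_\infty(\Omega)}+|rf_\varphi|_{\infty,1,\Omega^T}\le c_*\big(\log(D^2/\rho_0)\big)^{-1/4}.
\]
For such data $X$ is bounded on $(0,T)$ with no further hypothesis.
\end{remark}

\begin{remark}[What remains open]
We do not reach $k=0$. That is, we do not prove that a swirl below an absolute constant implies regularity (see \cite{BH,P} for this problem), let alone regularity for arbitrary swirl. The number of scales $N$ enters our proof through one inequality only, namely \eqref{B_est}, where it costs a factor $N^{1/2}$.
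\end{remark}

Section~\ref{s2} collects preliminary inequalities, and Section~\ref{s3} contains the elliptic estimates for $W$. The truncations are introduced in Section~\ref{s4}, and are applied to $\Phi$ and $\Gamma$ in Section~\ref{s5}, where we prove Theorem~\ref{T1}. Theorem~\ref{T3} and Corollary~\ref{C1} are proved in Section~\ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Notation}
All scalar functions are axisymmetric. We drop the factor $2\pi$ and write
\[
\int w\coloneqq\int_{-a}^a\int_0^Rw\,r\dd r\dd z,\qquad|w|_p\coloneqq\Big(\int|w|^p\Big)^{1/p}.
\]
When $\dd r\dd z$ is written out, the integral is over the same rectangle, without the factor $r$. We denote by $\mathcal H$ the set of axisymmetric functions in $H^1_0(\Omega)$ that vanish for $r$ near $0$ and for $r$ near $R$. For a nonnegative sequence $b=(b_n)_{n\ge0}$ we set
\[
\|b\|^2\coloneqq\sum_{n\ge0}2^{-n}b_n^2 .
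\]

\subsection{Inequalities}

Young's convolution inequality, in $\ell^2$ with the kernel $2^{-j/2}$ and in $\ell^4$ with the kernel $2^{-j/4}$, gives
\begin{equation}\label{young}
\Big\|\Big(\sum_{j<n}b_j\Big)_n\Big\|\lec\|b\|,\qquad\Big\|\Big(\Big(\sum_{j\ge n}2^{(n-j)/2}b_j^{1/2}\Big)^2\Big)_n\Big\|\lec\|b\|.
\end{equation}

\begin{lemma}\label{l_ineq}
Let $h$ be bounded, with $h(r,\cdot)\in W^2_\infty(-a,a)$ and $h_{,z}=0$ on $S_2$, and let $y\coloneqq h_{,z}/r^2$. Then
\begin{equation}\label{GN}
|ry|_4^2\le3|h|_\infty|y_{,z}|_2 .
\end{equation}
If $y,\xi\in\mathcal H$, then also
\begin{equation}\label{dil}
\Big|\int\frac{y\xi}{r^2}\Big|\le2|y/r|_2|\xi_{,r}|_2+\frac{|h|_\infty}{16}\int\frac{|\xi_{,z}|}{r^4}.
\end{equation}
\end{lemma}
\begin{proof}
Integration by parts in $z$ gives $\int r^{-4}h_{,z}^4=-3\int r^{-4}hh_{,z}^2h_{,zz}\le3|h|_\infty|ry|_4^2|y_{,z}|_2$, which is \eqref{GN}.

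For \eqref{dil}, let $\tilde\xi(r,z)\coloneqq\xi(r/4,z)$. In the variable $\log r$ this is a translation by $\log4<2$, so $|(\xi-\tilde\xi)/r|_2\le2|\xi_{,r}|_2$. On the other hand, integrating by parts in $z$ and rescaling $r$,
\[
\Big|\int\frac{y\tilde\xi}{r^2}\Big|=\Big|\iint h(r,z)\,\xi_{,z}(r/4,z)\frac{\dd r\dd z}{r^3}\Big|\le\frac{|h|_\infty}{16}\int\frac{|\xi_{,z}|}{r^4}.\qedhere
\]
\end{proof}

\subsection{Basic estimates}
Under \eqref{bcs} the energy identity has no boundary terms, and $v$ satisfies the Poincar\'e inequality. Hence
\begin{equation}\label{energy}
\int_0^T\Big(|v_{\varphi,r}|_2^2+|v_\varphi/r|_2^2+|W|_2^2\Big)\dd t\lec\int_0^T|\nabla v|_2^2\dd t\lec_\Omega D^2 .
\end{equation}

\begin{lemma}[Maximum principle for the swirl]
For $0<\rho\le R$ and $t\in(0,T)$,
\begin{equation}\label{maxp}
\sup_{r\le\rho}|u(t)|\le\sup_{t'\le t}u_*(\rho,t')+\sup_{r\le\rho}|u(0)|+\int_0^t\sup_{r\le\rho}|rf_\varphi|\dd t' .
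\end{equation}
In particular $|u|_{\infty,\Omega^T}\lec_\Omega D$.
\end{lemma}
\begin{proof}
For $s\le t$ let $\kappa(s)$ be the right-hand side of \eqref{maxp}, with the last integral taken over $(0,s)$. The functions $w_\pm\coloneqq(\pm u-\kappa)_+$ vanish at $r=0$, at $r=\rho$, and at time $0$. We multiply \eqref{u_eq} by $\pm w_\pm$ and integrate over $\{r<\rho\}$. The transport term and the term $2u_{,r}/r$ integrate to zero, so the $L_2$ norm of $w_\pm$ over this set does not increase. Thus $w_\pm=0$.
\end{proof}

\section{Estimates for $W=v_r/r$}\label{s3}

For axisymmetric $G\in H^1_0(\Omega)$ let $W[G]$ be the solution $w$ of
\begin{equation}\label{ell}
\Big(\Delta+\frac2r\p_r\Big)w=G_{,z},\qquad w=0\ \text{ on }S_1,\qquad w_{,z}=0\ \text{ on }S_2 .
\end{equation}
The operator here is the Laplacian of $\R^4\times\R$ acting on functions that are radial in $\R^4$, so \eqref{ell} has a unique weak solution. By \eqref{W_eq} and \eqref{bcs1} we have $W=W[\Gamma]$.

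\begin{lemma}\label{l_ell}
The function $w=W[G]$ satisfies
\begin{align}
|w_{,r}/r|_2+\sup_r\|w_{,z}(r,\cdot)\|_{L_2(-a,a)}&\lec|G_{,z}|_2,\label{E1}\\
|w|_4&\le2|rG|_4,\label{E2}\\
|w|_2+|\nabla w|_2\lec_\Omega|G|_2,\qquad|w|_\infty&\lec_\Omega|G_{,z}|_2.\label{E3}
\end{align}
\end{lemma}
\begin{proof}
By density we may assume that $G\in C_c^\infty(\Omega)$. Then $w$ is smooth on $\overline\Omega$, as one sees by even reflection across $S_2$. Multiplying \eqref{ell} by $w_{,zz}$ gives
\[
|w_{,zz}|_2^2+|w_{,rz}|_2^2+\int_{-a}^aw_{,z}^2\big|_{r=0}\dd z=\int G_{,z}w_{,zz},
\]
so $|w_{,zz}|_2\le|G_{,z}|_2$. Since $(r^3w_{,r})_{,r}=r^3(G_{,z}-w_{,zz})$, we have
\[
\frac{w_{,r}}r=\int_0^1\tau^3(G_{,z}-w_{,zz})(\tau r,z)\dd\tau,
\]
and Minkowski's inequality yields $|w_{,r}/r|_2\le\frac23|G_{,z}|_2$. Finally, for each $r$,
\[
\int_{-a}^aw_{,z}^2(r,z)\dd z=2\int_r^R\int_{-a}^aw_{,zz}w_{,r}\dd z\dd r'\le2|w_{,zz}|_2|w_{,r}/r|_2 .
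\]
This proves \eqref{E1}.

Multiplying \eqref{ell} by $r^2w^3$ we get $\int r^2w^2|\nabla w|^2=\int r^2w^2w_{,z}G$, and so $|rw\nabla w|_2\le|rG|_4|w|_4$. Also $\int w^4=-2\int rw^3w_{,r}\le2|w|_4^2|rw\nabla w|_2$. Together these give \eqref{E2}.

Multiplying \eqref{ell} by $w$ gives $|\nabla w|_2\le|G|_2$. Integrating \eqref{ell} in $z$ shows that $w(r,\cdot)$ has mean zero for each $r$. Thus \eqref{E3} follows from the Poincar\'e inequality in $z$ and \eqref{E1}.
\end{proof}

In the energy estimates the velocity will appear only through the trilinear form
\[
B(w,h,\xi)\coloneqq\iint w\,(h_{,r}\xi_{,z}-h_{,z}\xi_{,r})\dd r\dd z .
\]

\begin{lemma}\label{l_B}
If $h$ is Lipschitz and $\xi\in\mathcal H$, then
\begin{equation}\label{B_est}
|B(W[G],h,\xi)|\lec\Big(|h|_\infty^2+\int_0^Rh_*^2\frac{\dd r}r\Big)^{1/2}|G_{,z}|_2|\nabla\xi|_2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $w=W[G]$. Approximating $\xi$ by test functions and integrating by parts, we find that $B(w,h,\xi)=\iint h(w_{,z}\xi_{,r}-w_{,r}\xi_{,z})\dd r\dd z$. The second term is bounded by $|h|_\infty|w_{,r}/r|_2|\xi_{,z}|_2$. By the Cauchy-Schwarz inequality in $z$ and then in $r$, the first one is bounded by
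\[
\sup_r\|w_{,z}(r,\cdot)\|_{L_2(-a,a)}\Big(\int_0^Rh_*^2\frac{\dd r}r\Big)^{1/2}|\xi_{,r}|_2 .
\]
It remains to use \eqref{E1}.
\end{proof}

\section{The truncations}\label{s4}

In this section $v$ is a regular solution, and time ranges over a compact subinterval of $[0,T)$. We call $(\Theta,\beta)$ an \emph{admissible pair of width $\sigma>0$} if
\begin{itemize}
\item $\Theta/r^2$ and $(\beta-\mathrm{const})/r^2$ are smooth up to the boundary and across the axis;
\item $\Theta=0$ on $S_1$, and $\Theta_{,z}=\beta_{,z}=0$ on $S_2$;
\item $\sigma\le\beta\le2\sigma$.
\end{itemize}

\subsection{Taut strings}

\begin{definition}
For each $r$ and $t$, the \emph{string} $g(r,\cdot,t)$ of an admissible pair is the minimizer of $\int_{-a}^ag_{,z}^2\dd z$ among $g\in H^1(-a,a)$ such that
\[
\Theta-\beta\le g\le\Theta+\beta .
\]
If some constants satisfy this constraint, we take the one of least modulus. The \emph{truncation} of the pair is $\xi\coloneqq g_{,z}/r^2$.
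\end{definition}

The string is well defined. Indeed $g_{,z}$ is unique by strict convexity. If two minimizers differ by a nonzero constant, then their average touches neither obstacle, and hence is constant.

\begin{lemma}\label{l_string}
The string $g$ has the following properties.
\begin{enumerate}
\item[(i)] $g(r,\cdot,t)\in W^2_\infty(-a,a)$, and $g_{,z}=0$ on $S_2$. Let $s\coloneqq-\mathrm{sgn}\,g_{,zz}$. At each time, almost everywhere on $\{g_{,zz}\ne0\}$,
\begin{equation}\label{contact}
g=\Theta-s\beta,\qquad\nabla g=\nabla\Theta-s\nabla\beta,\qquad g_{,zz}=\Theta_{,zz}-s\beta_{,zz}.
\end{equation}
In particular $-(\Theta-g)\xi_{,z}=\beta|\xi_{,z}|$.
\item[(ii)] $g$ is Lipschitz in $(r,z,t)$, and $|g|\le\Theta_*$.
\item[(iii)] $\int_{-a}^ag_{,z}^2\dd z\le\int_{-a}^a\Theta_{,z}^2\dd z$, and $g(r,\cdot,t)=0$ if $\Theta_*(r,t)\le\sigma$. In particular $g$ vanishes near $r=0$ and near $r=R$.
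\end{enumerate}
\end{lemma}
\begin{proof}
By even reflection at $z=\pm a$ we obtain a periodic problem with two disjoint $C^2$ obstacles. Its solution is of class $W^2_\infty$, it is convex where it does not touch the lower obstacle, and it is concave where it does not touch the upper one; see \cite[Chapters~II and~IV]{KS}.

Let $\tilde g,\tilde\Theta,\tilde\beta$ correspond to another value of $(r,t)$, and let $\delta\coloneqq\sup_z|\Theta-\tilde\Theta|+\sup_z|\beta-\tilde\beta|$. On the open set $\{g-\tilde g>\delta\}$ the function $g$ is off its lower obstacle and $\tilde g$ is off its upper obstacle. Thus $g$ and $-\tilde g$ are convex there, and the set is either empty or the whole circle. In the latter case $g$ and $\tilde g$ are constants, $g$ can be lowered and $\tilde g$ can be raised. Our choice of constants then gives $g\le0\le\tilde g$, a contradiction. Hence $|g-\tilde g|\le\delta$, and $g$ is Lipschitz. The same argument on the sets $\{\pm g>\Theta_*\}$ gives $|g|\le\Theta_*$, and (ii) follows.

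The identities \eqref{contact} hold because the derivative of a Lipschitz function vanishes almost everywhere on its zero set. For (iii) we use $\Theta$ and $0$ as competitors.
\end{proof}

\subsection{The energy inequality}

\begin{lemma}\label{l_energy}
At each time $\xi\in\mathcal H$. The function $|\xi|_2^2$ is Lipschitz in time and, for almost every $t$,
\begin{equation}\label{en}
\frac12\ddt|\xi|_2^2+|\nabla\xi|_2^2+\int\frac{|\xi_{,z}|}{r^2}\LL\beta\le\int\frac{\xi_{,z}}{r^2}\big(v\cdot\nabla g-\LL\Theta\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $P\coloneqq g_{,z}=r^2\xi$.\\

\noindent\texttt{Step 1.} We compute the time derivative.\\

For any $\eta\in H^1_0(-a,a)$, since $|\Theta-g|\le\beta$,
\[
\int_{-a}^a\Big(-\eta_{,z}\Theta-|\eta_{,z}|\beta-\frac{\eta^2}2\Big)\dd z\le\int_{-a}^a\Big(\eta P-\frac{\eta^2}2\Big)\dd z\le\frac12\int_{-a}^aP^2\dd z .
\]
By \eqref{contact} both inequalities are equalities for $\eta=P$. Thus, for fixed $r$, the right-hand side is a maximum of smooth functions of $t$, and the maximizers are bounded in $W^1_\infty(-a,a)$. It is therefore Lipschitz in $t$, uniformly in $r$. Wherever it is differentiable, its derivative equals that of the left-hand side with $\eta=P$ frozen. Integrating against $r^{-3}\dd r$, and recalling that $P$ vanishes near $r=0$, we get
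\[
\frac12\ddt|\xi|_2^2=-\iint P_{,z}(\Theta_{,t}-s\beta_{,t})\frac{\dd r\dd z}{r^3}.
\]
We substitute $\p_t=\LL-v\cdot\nabla+\p_r^2-r^{-1}\p_r+\p_z^2$ and use \eqref{contact}. This gives
\begin{equation}\label{en1}
\frac12\ddt|\xi|_2^2+|\xi_{,z}|_2^2+\int\frac{|\xi_{,z}|}{r^2}\LL\beta=\int\frac{\xi_{,z}}{r^2}\big(v\cdot\nabla g-\LL\Theta\big)+I_1+I_2,
\end{equation}
where
\[
I_1\coloneqq-\iint P_{,z}(\Theta_{,rr}-s\beta_{,rr})\frac{\dd r\dd z}{r^3},\qquad I_2\coloneqq\iint P_{,z}\,g_{,r}\frac{\dd r\dd z}{r^4}.
\]

\noindent\texttt{Step 2.} We show that, at each time, $\xi_{,r}\in L_2$ and $I_1+I_2\le-|\xi_{,r}|_2^2$.\\

Let $w^\pm(r,z)\coloneqq w(r\pm\tau,z)$ and $\delta^2w\coloneqq w^++w^--2w$, for small $\tau>0$. At a point where $s=1$, the function $g-(\Theta-\beta)$ attains its minimum value $0$. At a point where $s=-1$, the function $g-(\Theta+\beta)$ attains its maximum value $0$. In both cases
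\[
-P_{,z}(\delta^2\Theta-s\,\delta^2\beta)\le-P_{,z}\,\delta^2g .
\]
We integrate this against $r^{-3}\dd r\dd z$. On the right-hand side we integrate by parts in $z$ and use $2P\delta^2P=\delta^2(P^2)-(P^+-P)^2-(P^--P)^2$. After division by $\tau^2$ we obtain
\[
I_1+o(1)\le\frac12\iint P^2\frac{\delta^2(r^{-3})}{\tau^2}\dd r\dd z-\iint\frac{(P^+-P)^2+(P^--P)^2}{2\tau^2}\frac{\dd r\dd z}{r^3}
\]
as $\tau\to0$. Hence the difference quotients of $P$ are bounded in $L_2$. It follows that $P_{,r}\in L_2$, so that $\xi\in\mathcal H$, and
\[
I_1\le\iint\Big(\frac{6P^2}{r^5}-\frac{P_{,r}^2}{r^3}\Big)\dd r\dd z,\qquad I_2=-\iint\frac{PP_{,r}}{r^4}\dd r\dd z=-2\iint\frac{P^2}{r^5}\dd r\dd z .
\]
Since $P=r^2\xi$, we have $\iint(P_{,r}^2r^{-3}-4P^2r^{-5})\dd r\dd z=|\xi_{,r}|_2^2$. This completes Step~2, and \eqref{en} follows from \eqref{en1}.
\end{proof}

\subsection{Hardy estimates}

Given an admissible pair $(\Theta,\beta)$ of width $\sigma$, let $g_n$ and $\xi_n$ be the string and the truncation of $(\Theta,2^{-n}\beta)$, for $n\ge0$. We set $\sigma_n\coloneqq2^{-n}\sigma$ and
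\[
d_n\coloneqq|\nabla\xi_n|_2,\qquad T_n\coloneqq2^{-n}\int\frac{\beta|\p_z\xi_n|}{r^4},\qquad\alpha_n\coloneqq\frac1{\sigma_n}\Big|r\Big(\frac{\Theta_{,z}}{r^2}-\xi_n\Big)\Big|_4^2 .
\]

We first record some qualitative bounds, which are uniform in $n$ but depend on the smooth functions involved. By Lemma~\ref{l_string}, $\p_z\xi_n$ and $\|\xi_n(r,\cdot)\|_{L_2(-a,a)}$ are bounded, and $\xi_n=0$ for $r\le c2^{-n/2}$. Hence $|\xi_n/r|_2^2=O(1+n)$. Moreover $\LL\Theta$, $\LL\beta$, $v\cdot\nabla\Theta$ and $v\cdot\nabla\beta$ are $O(r^2)$. Thus \eqref{contact} and \eqref{en} show that $\int d_n^2\dd t$ is bounded uniformly in $n$, and so
\begin{equation}\label{finite}
\int\|d\|^2\dd t<\infty .
\end{equation}

\begin{lemma}\label{l_hardy}
At each time,
\[
\Big\|\Big(\Big|\frac{\xi_n-\xi_0}r\Big|_2\Big)_n\Big\|^2+\sum_{n\ge0}2^{-n}T_n+\|\alpha\|^2\lec\|d\|^2 .
\]
\end{lemma}
\begin{proof}
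Let $y_n\coloneqq\xi_{n+1}-\xi_n$ and $b_n\coloneqq|y_n/r|_2$, so that $\|b\|<\infty$ by the bounds above. We have $y_n=\p_z(g_{n+1}-g_n)/r^2$ and $|g_{n+1}-g_n|\le3\sigma_n$. By Lemma~\ref{l_string}(i), and since $|\Theta-g_{n+1}|\le2^{-n-1}\beta$,
\begin{equation}\label{lower}
\int\frac{y_n\xi_n}{r^2}=-\int\frac{(\Theta-g_n)\p_z\xi_n}{r^4}+\int\frac{(\Theta-g_{n+1})\p_z\xi_n}{r^4}\ge\frac{T_n}2 .
\end{equation}
On the other hand, \eqref{dil} gives
\begin{equation}\label{upper}
\int\frac{y_n\xi_n}{r^2}\le2b_nd_n+\frac3{16}T_n,\qquad\int\frac{y_n\xi_{n+1}}{r^2}\le2b_nd_{n+1}+\frac38T_{n+1}.
\end{equation}
From \eqref{lower} and the first inequality in \eqref{upper} we get $T_n\le8b_nd_n$. As the left-hand side of \eqref{lower} is nonnegative, the second inequality in \eqref{upper} then yields
\[
b_n^2\le\int\frac{y_n\xi_{n+1}}{r^2}\le2b_nd_{n+1}+3b_{n+1}d_{n+1}.
\]
Summing with the weights $2^{-n}$ gives $\|b\|^2\lec\|b\|\|d\|$. Hence $\|b\|\lec\|d\|$ and $\sum2^{-n}T_n\lec\|d\|^2$. The bound on $(\xi_n-\xi_0)/r$ follows from the first inequality in \eqref{young}.

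Finally, \eqref{GN} with $h=\Theta-g_n$ shows that $r\xi_n\to\Theta_{,z}/r$ in $L_4$. With $h=g_{j+1}-g_j$ it shows that $|ry_j|_4^2\le9\sigma_j(d_j+d_{j+1})$. Therefore
\[
\alpha_n^{1/2}\le\sigma_n^{-1/2}\sum_{j\ge n}|ry_j|_4\lec\sum_{j\ge n}2^{(n-j)/2}d_j^{1/2},
\]
and the second inequality in \eqref{young} gives $\|\alpha\|\lec\|d\|$.
\end{proof}

\section{The energy estimates for the truncations of $\Phi$ and $\Gamma$}\label{s5}

Here we prove Theorem~\ref{T1}, and so we assume \eqref{hyp} on $[0,t]$. Note that $\ep\le1$. Fix a smooth function $\chi(r)\in[0,1]$, equal to $1$ for $r\le\rho/2$ and to $0$ for $r\ge\rho$, with $|\chi'|\lec\rho^{-1}$ and $|\chi''|\lec\rho^{-2}$. Let $U\coloneqq\chi u$. Then $|U|\le\ep$ in all of $\Omega$, and
\[
\LL U=q\coloneqq\chi rf_\varphi+u\Big(v_r\chi'-\chi''+\frac{\chi'}r\Big)-2\chi'u_{,r}.
\]
The errors caused by the cutoff and by the force are measured by
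\[
Z\coloneqq\Big|\frac q{r^2}\Big|_2+\Big|\frac{u^2-U^2}{r^4}\Big|_2+|\bar F_\varphi|_{6/5}.
\]
Since $\chi'$ and $u^2-U^2$ are supported in $\{r\ge\rho/2\}$, \eqref{energy} and \eqref{maxp} give
\begin{equation}\label{Z}
\int_0^tZ^2\dd t'\lec_\Omega D^2+\rho^{-4}D^2\int_0^t|\nabla v|_2^2\dd t'\lec_\Omega D^4\rho^{-4}.
\end{equation}

Let $K\ge2$ be an absolute constant, to be fixed below, and let
\[
\sigma\coloneqq K\ep^2,\qquad\sigma_n\coloneqq2^{-n}\sigma .
\]
We take $c_1\le K^{-2}$, so that $\sigma\le1$. We apply Section~\ref{s4} to two admissible pairs.
\begin{itemize}
\item The pair $(\Xi,\sigma)$ has width $\sigma$. We denote its strings by $g_n$ and its truncations by $\Gamma_n$, and we keep the notation $d_n$, $T_n$, $\alpha_n$ for this pair. We set $H_n\coloneqq\Xi-g_n$ and $Y_n\coloneqq\Gamma-\Gamma_n=\p_zH_n/r^2$.
\item The pair $(U,2\ep-U^2/\ep)$ has width $\ep$. We denote its strings by $h_n$ and its truncations by $\Phi_n$, and we set $e_n\coloneqq|\nabla\Phi_n|_2$. Note that $\Phi_0=0$, by Lemma~\ref{l_string}(iii).
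\end{itemize}
By Lemma~\ref{l_string}(ii) we have $|h_n|\le\min\{\ep,u_*\}$ and $|H_n|\le\min\{\sigma,2\Xi_*\}$. Thus \eqref{hyp} and Lemma~\ref{l_B} give
\begin{equation}\label{big}
|B(W[\Gamma_n],h_n,\Phi_n)|\lec\ep N^{1/2}d_ne_n,\qquad|B(W[\Gamma_n],H_n,\Gamma_n)|\lec\sigma N^{1/2}d_n^2 .
\end{equation}
The rest of $W$ is $w_n\coloneqq W-W[\Gamma_n]=W[Y_n]$, for which \eqref{E2} gives
\begin{equation}\label{small}
|w_n|_4^2\le4|rY_n|_4^2=4\sigma_n\alpha_n .
\end{equation}
We will estimate
\[
E_\Phi\coloneqq\sum_{n\ge0}2^{-n}|\Phi_n|_2^2,\qquad E_\Gamma\coloneqq\sum_{n\ge0}2^{-n}|\Gamma_n|_2^2 .
\]
The differential inequalities below are understood in integrated form. By \eqref{finite}, applied to both pairs, all the terms that we absorb are finite.

\begin{lemma}[Energy estimate for $\Phi_n$]\label{l_Phi}
There is an absolute constant $C_1$ such that
\[
\ddt E_\Phi+\|e\|^2\le C_1\big(\ep^2N\|d\|^2+Z^2\big).
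\]
\end{lemma}
\begin{proof}
For $\beta=2^{-n}(2\ep-U^2/\ep)$ we have $\LL\beta=2^{1-n}\ep^{-1}(|\nabla U|^2-Uq)$. Since $\int v_z\Phi_n\p_z\Phi_n=-\int v_r\Phi_n\p_r\Phi_n$, the transport term in \eqref{en} equals
\[
\int\frac{\p_z\Phi_n}{r^2}\,v\cdot\nabla h_n=\int\frac{W\,\p_rh_n\,\p_z\Phi_n}r-\int rW\Phi_n\p_r\Phi_n=B(W,h_n,\Phi_n).
\]
Hence \eqref{en} and \eqref{big} give
\begin{equation}\label{Phi1}
\frac12\ddt|\Phi_n|_2^2+e_n^2+\frac{2^{1-n}}\ep\int\frac{|\p_z\Phi_n||\nabla U|^2}{r^2}\le3Ze_n+C\ep N^{1/2}d_ne_n+B(w_n,h_n,\Phi_n).
\end{equation}
The last term has two parts. By \eqref{contact} we have $|\p_rh_n|\le3|U_{,r}|$ where $\p_z\Phi_n\ne0$. Thus, by Young's inequality, the first part satisfies
\[
\Big|\int\frac{w_n\,\p_rh_n\,\p_z\Phi_n}r\Big|\le\frac{2^{1-n}}\ep\int\frac{|\p_z\Phi_n|U_{,r}^2}{r^2}+\frac98\,2^n\ep\int|\p_z\Phi_n|w_n^2 .
\]
The first term on the right is absorbed by the left-hand side of \eqref{Phi1}; this is the reason for letting $\beta$ depend on $U$. By \eqref{small}, the second is at most $C\ep\sigma\alpha_ne_n$. For the second part we use \eqref{small} and \eqref{GN} with $h=h_n$:
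\[
\Big|\int rw_n\Phi_n\p_r\Phi_n\Big|\le|w_n|_4|r\Phi_n|_4\,e_n\lec(\ep\sigma\alpha_n)^{1/2}e_n^{3/2}.
\]
Young's inequality now gives
\[
\ddt|\Phi_n|_2^2+e_n^2\lec\ep^2Nd_n^2+\ep^2\sigma^2\alpha_n^2+Z^2 .
\]
We sum with the weights $2^{-n}$, and use $\|\alpha\|\lec\|d\|$ (Lemma~\ref{l_hardy}) and $\sigma\le1\le N$.
\end{proof}

\begin{lemma}[Energy estimate for $\Gamma_n$]\label{l_Gamma}
If $K$ is a sufficiently large absolute constant and $Kc_1^{1/2}$ is sufficiently small, then, with an absolute constant $C_2$,
\[
\ddt E_\Gamma+\|d\|^2\le C_2\big(\ep^2\|e\|^2+Z^2\big).
\]
\end{lemma}
\begin{proof}
Now $\beta$ is constant, so $\LL\beta=0$, and \eqref{contact} shows that $\nabla H_n=0$ where $\p_z\Gamma_n\ne0$. Let $\LL_0\coloneqq\LL-v\cdot\nabla$. The right-hand side of \eqref{en} equals
\[
-\int\frac{\p_z\Gamma_n}{r^2}\LL_0\Xi=\int\frac{\Gamma_n}{r^2}\LL_0(r^2\Gamma)=\int\Gamma_n\Big(\frac{(u^2)_{,z}}{r^4}+\bar F_\varphi-v\cdot\nabla\Gamma\Big),
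\]
where we used $\LL_0(r^2\Gamma)=r^2(\p_t-\Delta-\frac2r\p_r)\Gamma$ and \eqref{Gamma_eq}.\\

\noindent\texttt{Step 1.} We estimate the transport term.\\

Since $\int\Gamma_nv\cdot\nabla\Gamma_n=0$ and $Y_n\p_z\Gamma_n=\p_rH_n\,\p_z\Gamma_n=0$, we have
\[
-\int\Gamma_nv\cdot\nabla\Gamma=\int Y_nv\cdot\nabla\Gamma_n=\int rWY_n\p_r\Gamma_n=-B(W[\Gamma_n],H_n,\Gamma_n)+\int w_n\,rY_n\,\p_r\Gamma_n .
\]
By \eqref{big} and \eqref{small}, this is at most $C\sigma N^{1/2}d_n^2+2\sigma\alpha_nd_n$.\\

\noindent\texttt{Step 2.} We estimate the source terms.\\

The terms containing $(u^2-U^2)_{,z}/r^4$ and $\bar F_\varphi$ are at most $CZd_n$, by integration by parts in $z$ and by the Sobolev inequality in $H^1_0(\Omega)$, respectively. We split the main term as
\[
\int\frac{\Gamma_n(U^2)_{,z}}{r^4}=-\int\frac{(U^2-h_n^2)\,\p_z\Gamma_n}{r^4}-\int\frac{h_n^2\,\p_z\Gamma_0}{r^4}+2\int\frac{h_n\Phi_n(\Gamma_n-\Gamma_0)}{r^2}.
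\]
Here $|U^2-h_n^2|\le2\ep\cdot2^{1-n}\ep=4\sigma_n/K$ and $h_n^2\le\ep^2=\sigma/K$. Hence
\[
\int\frac{\Gamma_n(U^2)_{,z}}{r^4}\le\frac{4T_n+T_0}K+2\ep\Big|\frac{\Phi_n}r\Big|_2\Big|\frac{\Gamma_n-\Gamma_0}r\Big|_2 .
\]

\noindent\texttt{Step 3.} We sum over $n$.\\

Applying Lemma~\ref{l_hardy} to both pairs, and recalling that $\Phi_0=0$, we obtain
\[
\frac12\ddt E_\Gamma+\|d\|^2\le C\Big(\frac1K+\sigma N^{1/2}\Big)\|d\|^2+C\big(\ep\|e\|+Z\big)\|d\|,
\]
where $C$ is absolute and does not depend on $K$. We fix $K\ge8C$. Since $\sigma N^{1/2}\le Kc_1^{1/2}$, the first term on the right is at most $\|d\|^2/4$ when $Kc_1^{1/2}$ is small. The claim follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We fix $K$ as in Lemma~\ref{l_Gamma}, and take $c_1$ so small that, in addition to the previous requirements, $C_1C_2c_1\le1/2$. Adding $C_2\ep^2$ times the inequality of Lemma~\ref{l_Phi} to that of Lemma~\ref{l_Gamma}, and using $\ep^4N\le c_1$, we get
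\[
\ddt\big(E_\Gamma+C_2\ep^2E_\Phi\big)+\frac12\|d\|^2\lec Z^2 .
\]
By Lemma~\ref{l_string}(iii) we have $E_\Gamma\le2|\Gamma|_2^2$ and $E_\Phi\le2|\Phi|_2^2$. At time $0$ these are $\lec D^2$, since $|\Gamma|+|\Phi|\lec|\nabla\omega|$. Thus \eqref{Z} gives
\begin{equation}\label{final}
\sup_{[0,t]}E_\Gamma+\int_0^t\|d\|^2\dd t'\lec_\Omega D^4\rho^{-4}.
\end{equation}
Finally, by \eqref{E3}, \eqref{small} and Lemma~\ref{l_hardy},
\[
|W|_4^4\lec|W[\Gamma_0]|_\infty^2|W[\Gamma_0]|_2^2+|w_0|_4^4\lec_\Omega d_0^2|\Gamma_0|_2^2+\alpha_0^2\lec(1+E_\Gamma)\|d\|^2 .
\]
Integrating in time and using \eqref{final}, we obtain $Q(t)\lec_\Omega D^8\rho^{-8}$.
\end{proof}

\section{Global estimate for regular solutions}\label{s6}

\subsection{Proof of Theorem~\ref{T3}}

We start with a weighted estimate of the type used in \cite{LZ}. Let $V\coloneqq u/r^2$. We multiply \eqref{u_eq} by $4u^3/r^6$ and integrate. Since $u=O(r^2)$, there are no terms from the axis, and
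\[
\ddt\int\frac{u^4}{r^6}+3\int\frac{|\nabla(u^2)|^2}{r^6}-24|V|_4^4=\int(4rf_\varphi-6uW)V^3 .
\]
The Hardy inequality gives $\int r^{-6}|\p_r(u^2)|^2\ge9|V|_4^4$, so the second and third terms add up to at least $3|V|_4^4$. Note also that $\int u^4/r^6\le|v_\varphi|_\infty^2|v_\varphi/r|_2^2$. Young's inequality and \eqref{maxp} then yield
\[
|V|_{4,\Omega^t}^4\lec_\Omega D^4(1+Q(t)).
\]
Multiplying \eqref{Gamma_eq} by $\Gamma$, and dropping the nonnegative term on the axis, we get
\[
\ddt|\Gamma|_2^2+|\nabla\Gamma|_2^2\lec|V|_4^4+|\bar F_\varphi|_{6/5}^2 .
\]
Hence
\begin{equation}\label{Gamma_bd}
\|\Gamma\|_{V(\Omega^t)}^2\lec_\Omega D^4(1+Q(t)).
\end{equation}

Next we bound $v_\varphi$, as in \cite[Section~6]{OZ}. The angular component of \eqref{nse} gives
\[
(\p_t+v\cdot\nabla-\Delta)v_\varphi^2\le-\frac{2v_\varphi^2}{r^2}+2|W||u|\frac{|v_\varphi|}r+2|u|\frac{|f_\varphi|}r\le\frac{u^2W^2}2+2|u|\frac{|f_\varphi|}r .
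\]
By the maximum principle, \eqref{maxp}, \eqref{E3} and \eqref{Gamma_bd},
\begin{equation}\label{vphi_bd}
|v_\varphi|_{\infty,\Omega^t}^2\lec_\Omega D^2+D^2|\Gamma_{,z}|_{2,\Omega^t}^2\lec_\Omega D^6(1+Q(t)).
\end{equation}

Finally we multiply \eqref{Phi_eq} by $\Phi$, and integrate by parts on the right-hand side using \eqref{bcs1}. With \eqref{E3} and the Poincar\'e inequality for $\Gamma$, this gives
\[
\ddt|\Phi|_2^2+|\nabla\Phi|_2^2\lec|v_\varphi|_\infty^2|\nabla W|_2^2+|f_\varphi/r|_2^2\lec_\Omega|v_\varphi|_\infty^2|\nabla\Gamma|_2^2+|f_\varphi/r|_2^2 .
\]
The bound on $\Phi$ follows from \eqref{Gamma_bd} and \eqref{vphi_bd}. \qed

\subsection{Proof of Corollary~\ref{C1}}

We use a standard localization. The solution is smooth for $t\in(0,T)$ and satisfies the energy equality, so $|v|^3+|p|^{3/2}$ is integrable over $\R^3\times(0,T)$. We recall the $\ep$-regularity theorem of \cite{CKN}, in the form of \cite[Lemma~2.2]{ESS}. If the integral of $|v|^3+|p|^{3/2}$ over a parabolic cylinder of radius $\ell$ is at most a small absolute multiple of $\ell^2$, then $v$ and each of its spatial derivatives are bounded on the cylinder of radius $\ell/2$, by constants depending only on $\ell$ and on the order of the derivative. Consequently there is $L>0$ such that $v$ and all its spatial derivatives are bounded on $\{|x|\ge L\}\times[T/2,T)$.

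Let $A\coloneqq\{2L<|x|<3L\}$. In the formula $p=(-\Delta)^{-1}\p_i\p_j(v_iv_j)$ we split $v_iv_j$ by a cutoff that equals $1$ near $\overline A$ and is compactly supported in $\{|x|>L\}$. The near part is smooth uniformly in time, and the far part is bounded in $L_1$ by the energy. Hence all spatial derivatives of $p$, and so also those of $\p_tv$, are bounded on $A\times[T/2,T)$.

Let $\zeta(|x|)\in[0,1]$ be a smooth function, equal to $1$ near $\{|x|\le2L\}$ and to $0$ near $\{|x|\ge3L\}$. Then $v\cdot\nabla\zeta\in C_c^\infty(A)$ has mean zero. The Bogovski\u{\i} operator \cite[Theorem~III.3.3]{G} is a linear right inverse of the divergence that maps such functions to $C_c^\infty(A)$ and is bounded from $H^m_0(A)$ to $H^{m+1}_0(A)$ for every $m$. Let $w$ be the image of $v\cdot\nabla\zeta$, averaged over rotations about the axis, and set $\tilde v\coloneqq\zeta v-w$.

On the time interval $[T/2,T)$, the field $\tilde v$ is a regular solution of \eqref{nse}--\eqref{bcs} in the cylinder with $R=a=4L$, with pressure $\zeta p$. Its force is axisymmetric, supported in $\overline A$, and bounded in $C^1$ uniformly in time. As $1/r\in L_{6/5}(\Omega)$, the corresponding constant $D$ is finite. The swirl of $\tilde v$ is bounded by $|u|+Cr$, so it satisfies \eqref{crit} for a sequence of radii tending to zero.

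By Theorem~\ref{T2}, $\tilde v_\varphi$ is bounded and $(\mathrm{curl}\,\tilde v)_\varphi\in L_\infty(T/2,T;L_2)$. The meridional part of $\tilde v$ is compactly supported and divergence-free, so it is bounded in $H^1$. Thus $\tilde v\in L_\infty(T/2,T;L_6)$. Since $v=\tilde v$ for $|x|\le2L$, while $v$ is bounded and has bounded energy elsewhere, we conclude that $v\in L_\infty(T/2,T;L_6(\R^3))$. The Ladyzhenskaya-Prodi-Serrin criterion shows that $v$ extends past $T$. \qed

\end{document}
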